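\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\nxt}{\operatorname{next}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\child}{\operatorname{child}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hyperedge Splits Suffice for Optimal Amortized\\ Decremental Biconnectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Holm and Rotenberg. If a graph with $n$ vertices and $m$ edges comes with a suitable pair of nested $r$-divisions, then after $O(m+n)$ preprocessing its edges can be deleted online in $O(m)$ total time, with biconnectivity and nearest cutvertex queries answered in worst-case constant time throughout.

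Every level of our construction is a hypergraph on a fixed vertex set, in which hyperedges are split or deleted but never contracted. As a consequence, the dynamic tree machinery of the original proof shrinks to a table and a bit mask for each vertex.
\end{abstract}

\section{Introduction}

\emph{Decremental biconnectivity} is the problem of keeping track of the cutvertices of a graph while its edges are deleted one by one. Between deletions we are asked whether two vertices are biconnected and, if they are connected but not biconnected, which cutvertex comes first on the way from one to the other.

For a static graph, linear preprocessing and constant query time are classical. Holm and Rotenberg~\cite{HR} showed that deletions cost nothing extra, asymptotically, as long as the graph has good $r$-divisions. Theirs is the only proof we know. It maintains compressed block-cutpoint trees under three kinds of updates, and its nearest cutvertex queries rest on an elaborate structure for trees under splits and contractions. We prove the same theorem with lighter tools; Figure~\ref{fig:table} compares the two proofs.

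\begin{figure}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{3.1cm}|p{5.6cm}|p{4.9cm}|}
\hline
 & \emph{previous}~\cite{HR} & \textbf{here}\\
\hline
objects & graphs with vertex capacities & hypergraphs on a fixed vertex set\\
\hline
updates & path deletion, block split, pseudoblock contraction & split, edge deletion\\
\hline
tree navigation & dynamic heavy paths, list ordering, incremental characteristic ancestors & write-once tables and bit masks\\
\hline
fully dynamic subroutine answers & biconnectivity and nearest cutvertex & biconnectivity only\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs. The time bounds are the same.\label{fig:table}}
\end{figure}

\paragraph{Dynamic biconnectivity} in general graphs admits polylogarithmic amortized time per insertion, deletion and query: $O(\log^5 n)$ by Holm, de Lichtenberg and Thorup~\cite{HLT}, and $O(\log^2 n\log^2\log n)$ by Holm, Nadara, Rotenberg and Soko{\l}owski~\cite{HNRS}. With insertions allowed, logarithmic time is necessary even for connectivity~\cite{PD}. With deletions only, constant amortized time was achieved for connectivity in planar graphs by {\L}\k{a}cki and Sankowski~\cite{LS}, and, using randomization, for connectivity and $2$-edge connectivity in non-sparse graphs by Aamand et al.~\cite{AKLPRT}.

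\paragraph{An $r$-division} cuts a graph into small parts that interact little~\cite{Fred}. We use the version of Henzinger et al.~\cite{HKRS}. A \emph{strict $(r,s)$-division} $\mathcal R$ partitions the edges into $O(n/r)$ subgraphs, the \emph{regions}. Each region has at most $r$ vertices, of which at most $s$ are \emph{boundary vertices}, and every vertex it shares with another region is among the latter. The set of all boundary vertices is $\partial\mathcal R$.

\paragraph{Our results.} Let $t(n)$ be the amortized time per operation of some fully dynamic biconnectivity structure for $n$-vertex graphs. Following~\cite{HR}, a strict $(r_1,s_1)$-division $\mathcal A$ and a strict $(r_2,s_2)$-division $\mathcal R$ form a \emph{suitable pair} if
\begin{itemize}
\item $\partial\mathcal A\subseteq\partial\mathcal R$, and each region of $\mathcal A$ is partitioned by $O(r_1/r_2)$ regions of $\mathcal R$;
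\item $r_1,s_1\le(\log n)^{O(1)}$ and $r_1/s_1=\Omega(t(n)\log n)$;
\item $r_2,s_2\le(\log\log n)^{O(1)}$ and $r_2/s_2=\Omega(t(r_1)\log r_1)$.
\end{itemize}

\begin{theorem}[Holm and Rotenberg~\cite{HR}]\label{thm:main}
Let $G$ be a graph with $n$ vertices and $m$ edges, given with a suitable pair of $r$-divisions. After $O(m+n)$ preprocessing time, any sequence of edge deletions can be processed in $O(m)$ total time, while biconnectivity and nearest cutvertex queries take $O(1)$ worst-case time.\footnote{As usual, $G$ is simple and initially has no isolated vertices, so $n\le 2m$. With isolated vertices the total time is $O(m+n)$, which is also what the analysis in~\cite{HR} gives.}
\end{theorem}

Besides the fully dynamic structure named in the hypothesis, our proof uses only textbook facts.

\subsection{Techniques}

The overall plan is that of~\cite{HR}. We summarize each region by an object whose size is proportional to its boundary, glue the summaries together, and repeat once. The fine regions are tabulated, and the two levels above them are small enough to allow $t\cdot\log$ time per element. Three changes make this plan easier to carry out.

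First, we view a block as a hyperedge. When a block breaks in two at a cutvertex, that hyperedge is \emph{split}. Hypergraphs, their block forests and our summaries all evolve by splits and edge deletions alone, so the output of each subroutine is a valid input to the next.

Second, we do not keep the summaries minimal, and so never contract them. When a new cutvertex merely lengthens a path that is already summarized, an existing vertex of the summary slides along to it. The few new vertices that a summary will ever need are placed in its hyperedges at the start, as \emph{spares}. The spares also stand in for the endpoints of a query, which leaves three cases in the query algorithm.

Third, with a fixed vertex set and no contractions, the block forest can be navigated through an auxiliary tree whose subtrees \emph{never change size}. A decomposition of that tree by size then only has to be extended, never repaired.

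\paragraph{Related techniques.} Two nested divisions with a table at the bottom come from {\L}\k{a}cki and Sankowski~\cite{LS}. Compressed block-cutpoint trees appear in Galil, Italiano and Sarnak~\cite{GIS}, and our kernels are a variant of the compressed forests of~\cite{HR}. From~\cite{HR} we also take the patchwork construction and its name, the duplication of block nodes, the use of union-find for pendant vertices, and the apex vertex for connectivity. Searching from two ends in lockstep goes back to Even and Shiloach~\cite{ES} and is applied to blocks in~\cite{HR}. Paths of nodes with similar subtree size, and ancestor tables indexed by the logarithm of that size, are familiar from nearest common ancestor structures~\cite{Gabow,CH}.

\paragraph{Paper outline.} Sections~\ref{sec:prelim} and~\ref{sec:hyper} fix terminology. Section~\ref{sec:patch} defines the summaries and shows how they answer queries, and Section~\ref{sec:dec} maintains them. Section~\ref{sec:near} gives the navigation structure and proves Theorem~\ref{thm:main}.

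\section{Preliminaries}\label{sec:prelim}

A vertex $c\notin\{u,v\}$ \emph{separates} two connected vertices $u,v$ if it lies on every path between them, and is then a \emph{cutvertex}. All paths from $u$ to $v$ meet the separating vertices in the same order, and the first one is the \emph{nearest cutvertex}. Connected vertices $u,v$ are \emph{biconnected} if no vertex separates them and $uv$ is not a bridge. The blocks of a graph can be computed in linear time~\cite{Tarjan}.

We work on a word RAM with $\Theta(\log n)$-bit words, take logarithms to base two, and assume that $t$ is nondecreasing. An edge to be deleted is given by a pointer. By \emph{union-find} we mean relabelling the smaller set~\cite{AHU}: on $N$ elements all unions take $O(N\log N)$ time, and a find is a single lookup.

\section{Hypergraph biconnectivity}\label{sec:hyper}

A \emph{hypergraph} $H$ has a multiset of \emph{hyperedges}, each a set of at least two vertices. Those of size two are \emph{edges}. We store $H$ as its bipartite incidence graph, and the words path, cycle and forest refer to that graph. Only vertices of $H$, not hyperedges, count as cutvertices.

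Let $\Gamma(H)$ be the incidence graph with every hyperedge node duplicated. A hyperedge $e$ becomes a $2$-connected subgraph $K_{2,|e|}$, so the blocks of $\Gamma(H)$ partition the hyperedges. We call the classes the \emph{blocks} of $H$. The standard facts about blocks read as follows.
\begin{itemize}
\item The blocks are the maximal connected sets of hyperedges that have no cutvertex of their own.
\item Two distinct hyperedges are in the same block exactly when they are linked by a sequence of cycles, consecutive ones sharing a hyperedge. A hyperedge on no cycle is a block by itself, and we call it \emph{lone}.
\item Taking the vertex sets of the blocks as hyperedges gives a forest $F(H)$, the \emph{block forest}, with the same components and the same separating vertices as $H$.
\end{itemize}

\begin{definition}
Let $u\neq v$ be connected in $H$, and let the path from $u$ to $v$ in $F(H)$ begin $u,B,w$. The query $\nxt_H(u,v)$ returns $w$. If the block $B$ consists of a single hyperedge, the query also \emph{reports} that hyperedge.
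\end{definition}

In a graph, this is all we need for connected pairs. If $w\ne v$, then $w$ is the nearest cutvertex. If $w=v$, then either an edge is reported and $uv$ is a bridge, or $u$ and $v$ are biconnected.

We allow two kinds of \emph{updates}, neither of which changes the vertex set.
\begin{description}
\item[split] Given a hyperedge $e$, a vertex $c\in e$, and a partition of $e\setminus\{c\}$ into two nonempty \emph{sides} $Y_1,Y_2$, replace $e$ by the two \emph{parts} $e_1=Y_1\cup\{c\}$ and $e_2=Y_2\cup\{c\}$.
\item[deletion] Given an edge, remove it.
\end{description}
A split is specified by the incidences of $c$ and of the smaller side, and the larger part keeps the record of $e$. An algorithm that has listed the larger side can afford to scan $e$ for the smaller, so it suffices to produce either side.

The \emph{weight} of $H$ is $\wt H=\sum_e(|e|-1)$, and its \emph{size} is $|V(H)|+\wt H$.

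\begin{observation}\label{obs:half}
Any sequence of updates to a hypergraph of size $N$ uses at most $N$ hyperedge records, and the smaller sides of its splits have $O(N\log N)$ vertices in total.
\end{observation}
\begin{proof}
Give each hyperedge $e$ a supply of $|e|-1$ tokens. A split hands $|Y_i|\geq1$ of them to $e_i$. Each time a token goes to the smaller side, the weight of its hyperedge is at least halved.
\end{proof}

\section{The patchwork hypergraph}\label{sec:patch}

This section is static. Let $F$ be a forest with a set $K$ of vertices called \emph{keys}.

\begin{definition}
The \emph{core} consists of the keys, the hyperedges that lie on paths between keys, and the vertices of those hyperedges. A \emph{gate} is a vertex that is a key or lies in at least two core hyperedges. We call $K$ \emph{closed} if every gate that is not a key lies in exactly two core hyperedges, both of which have exactly two gates.
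\end{definition}

If $K$ is closed, the core hyperedges fall into \emph{pieces} that share only keys. A piece is either a \emph{hub}, which is a single hyperedge with at least three keys, or a \emph{chain}, which consists of the hyperedges on a path between two keys and contains no further key.

Removing the core hyperedges leaves \emph{pendant trees}, possibly single vertices. Each has at most one core vertex. We write $\pi(v)$ for the core vertex in the pendant tree of $v$, if there is one.

\begin{definition}
A \emph{kernel} for a closed set $K$ is a hypergraph on the keys and some additional \emph{spares}, each spare lying in exactly one hyperedge. For every piece it has a hyperedge made of the keys of the piece and at least two spares. Every other hyperedge is a \emph{leftover} and contains just one key.
\end{definition}

Now let the hyperedges of $H$ be partitioned into regions $H_i$. The \emph{terminals} of $H_i$ are the vertices that it initially shares with other regions. Suppose that each block forest $F_i=F(H_i)$ has a closed set of keys that includes the terminals, and a kernel. The \emph{patchwork} $\overline H$ is the union of these kernels, glued at the terminals. We identify each piece with its hyperedge in $\overline H$.

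\begin{lemma}\label{lem:query}
Suppose that each region supports in constant time $\nxt_{H_i}$, $\pi$, and finding the piece of a core vertex that is not a key. Then $\nxt_H$ can be answered in constant time plus at most one $\nxt$ query in $\overline H$.
\end{lemma}
\begin{proof}
Let $H'=\bigcup_iF_i$. Replacing a block of a region by one hyperedge does not affect which vertices separate which, so $F(H')=F(H)$. In $H'$, a pendant tree meets the rest only at its core vertex. Hence a cycle of $H'$ uses only core hyperedges, and it traverses completely every chain that it uses. The cycles of $H'$ therefore correspond to the cycles of $\overline H$, and we obtain:
\begin{itemize}
\item[(a)] A hyperedge of $F_i$ that is outside the core, or in a piece that is lone in $\overline H$, is lone in $H'$. It is thus a block of $H$ as well as of $H_i$.
\item[(b)] If a block of $\overline H$ has several hyperedges, then all its pieces lie in one block of $H'$. The corresponding block of $H$ has several hyperedges.
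\end{itemize}
If the path from $x$ to $y$ in $F_i$ uses only hyperedges as in (a), it is also a path in $F(H)$, so $\nxt_H(x,y)=\nxt_{H_i}(x,y)$. We call this a \emph{local} query. Now consider $\nxt_H(u,v)$.

\emph{Case 1: $u$ and $v$ are in a common pendant tree.} Ask the local query $(u,v)$.

\emph{Case 2: otherwise, if $u$ is not in the core.} Every path from $u$ to $v$ passes $\pi(u)$. Ask the local query $(u,\pi(u))$.

\emph{Case 3: otherwise.} Now $u$ is in the core, and every path from $u$ to $v$ passes $v'=\pi(v)\neq u$. Let $\hat u$ be $u$ if $u$ is a key, and otherwise the first spare of its piece. Let $\hat v$ be $v'$ if $v'$ is a key, and otherwise the second spare of its piece. A path from $u$ to $v'$ in $H'$ stays in the core, so it gives a walk from $\hat u$ to $\hat v$ in $\overline H$ through the same keys. In particular, the distinct vertices $\hat u$ and $\hat v$ are connected.

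Let $\bar w=\nxt_{\overline H}(\hat u,\hat v)$, and let $\overline B$ be the block containing $\hat u$ and $\bar w$. If $\bar w=\hat v$, put $w=v'$. Otherwise $\bar w$ is a cutvertex, hence a key, and we put $w=\bar w$. Either way, $w\neq u$ lies on every path from $u$ to $v$, so $\nxt_H(u,v)=\nxt_H(u,w)$.

Both $\hat u$ and $\bar w$ are keys or spares of pieces. So $\overline B$ is not a leftover, and $u$ and $w$ lie in pieces of $\overline B$. If no hyperedge was reported, then by (b) we return $w$ and report nothing. If a piece was reported, we ask the local query $(u,w)$ in its region.

We never have to search for the copy of a terminal inside a region. In Cases 1 and 2 it is supplied by $\pi$, and a chain stores its two keys. For a hub, the local answer is simply $w$, with the hub as its block.
\end{proof}

\section{Decremental maintenance of blocks and kernels}\label{sec:dec}

We first turn updates of a hypergraph into updates of its block forest, and then turn those into updates of a kernel.

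\begin{lemma}\label{lem:blocks}
Let $H$ be a hypergraph of size $N$ undergoing updates. In $O(N\,t(2N)\log N)$ total time we can maintain the blocks of $H$ and output the changes to $F(H)$ as a sequence of updates.
\end{lemma}
\begin{proof}
Keep $\Gamma(H)$ in the fully dynamic structure. By Observation~\ref{obs:half}, this takes at most $2N$ vertices and $O(N\log N)$ operations. Store each block as a separate hypergraph with its own copies of its vertices. These copies are the incidences of $F(H)$.

Deleting a lone edge is a deletion in $F(H)$. Any other update turns one block into a connected hypergraph $B$ on the same vertices, and leaves the other blocks alone. Let $u,v$ be the ends of the deleted edge, or one vertex from each side of the split. Adding an edge $uv$ to $B$ leaves no cutvertex. Indeed, after a deletion this restores the old block. After a split of $e$, the hyperedges $e_1,e_2,uv$ have no cutvertex, so together they can stand in for $e$. It follows that the blocks of $B$ form a path $B_1,\dots,B_k$, with $u$ only in $B_1$ and $v$ only in $B_k$. So $k=1$ exactly when $u$ and $v$ are biconnected in $\Gamma(H)$.

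While $k>1$, we peel off an end block. To find $B_1$, search $B$ from $u$. Before entering a hyperedge $f$, test whether $f\in B_1$, by asking whether $u$ is biconnected with a copy of $f$ in $\Gamma(H)$. The test can fail only while we scan the vertex $c$ shared by $B_1$ and $B_2$. At the first failure, note $c$ and stop scanning it. Since $B_1-c$ is connected, the search finds all of $B_1$, and $c$, with $O(\wt{B_1})$ steps and queries.

Run this search in lockstep with the symmetric one from $v$ until one of them finishes, say the one from $u$. Move $B_1$ out of $B$, output the corresponding split of $V(B)$ at $c$, and continue with $c$ in place of $u$.

A round takes $O(\min\{\wt{B_1},\wt{B_k}\})$ operations. We charge them to the tokens of Observation~\ref{obs:half} in the lighter of the two hypergraphs into which $B$ is cut. A charged token sees the weight of its block at least halved, so all rounds together take $O(N\log N)$ operations.
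\end{proof}

In the next lemma, a kernel vertex may change its meaning: a spare may become a key, and a vertex standing for one key may come to stand for another. The kernel as a hypergraph is not affected by this.

\begin{lemma}\label{lem:kernel}
Let $F$ be a forest of size $N$ with a set $S$ of terminals, undergoing splits and deletions of core edges. In $O(N\log N)$ total time we can maintain a closed set $K\supseteq S$ and a kernel of size $O(|S|)$, and output the changes to the kernel as a sequence of updates. Terminals keep their kernel vertices, and nothing that is outside the core ever enters it. Finding $\pi(v)$, or the piece of a core vertex that is not a key, takes constant time.
\end{lemma}
\begin{proof}
The core is what remains after \emph{pruning}, that is, repeatedly discarding a hyperedge with at most one gate, where gates are taken with respect to the hyperedges that remain. We store the core hyperedges at each vertex, and the gates and the piece of each core hyperedge, and we prune whenever possible. The pendant trees are the classes of a union-find structure. Pruning a hyperedge unites the classes of its vertices and labels the result with its gate, if any, which gives $\pi$. Pruned hyperedges and their later parts stay pruned, so all this takes $O(N\log N)$ time.

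\emph{Initialization.} Prune with $K=S$. The core hyperedges and the gates form a forest whose leaves are terminals, so its nodes of degree at least three have total degree at most $3|S|$. Add to $K$ every gate that is such a node or is adjacent to one. Then $K$ is closed and $|K|\le4|S|$. Since the keys and pieces form a forest, the pieces have $O(|S|)$ keys in total, counted with multiplicity.

\emph{Updates.} Call a key of a hub \emph{loose} if it is not a terminal and either lies in no other piece, or lies in just one other piece and that piece is a chain. Otherwise call it \emph{tight}. Splitting a hyperedge outside the core requires no action. For an update to a core hyperedge $e$, apply the first rule that fits. In rules 2--5, $e$ is split at $c$ into $e_1$ and $e_2$, numbered as convenient.
\begin{enumerate}
\item \emph{$e$ is deleted.} Then $e$ was in a chain, say with keys $a$ and $b$, and the rest of that chain gets pruned. In the kernel, split off the spares of the chain at $a$ as a leftover, and delete the edge $ab$.
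\item \emph{$e_1$ has no gate other than $c$.} Then $e_1$ gets pruned and $e_2$ takes the place of $e$. The kernel is unchanged.
\item \emph{$e$ is in a chain.} Its two gates are on different sides, so the chain becomes one hyperedge longer. The kernel is unchanged.
\item \emph{$e$ is a hub, $c$ is not a key, and $e_1$ has a single key $a$, which is loose.} Replace $a$ by $c$ in $K$, and let $c$ take over the kernel vertex of $a$. Now $e_2$ is the hub, and $c$ is loose. The part $e_1$ joins the chain at $a$ if there is one, and gets pruned otherwise. The kernel is unchanged.
\item \emph{$e$ is a hub, in all other cases.} If $c$ is not a key, make it one, using a spare of $e$ as its kernel vertex. Each of $e_1,e_2$ is now a piece. Split the kernel hyperedge at $c$ accordingly, sharing its spares as described below.
\end{enumerate}
Each rule keeps $K$ closed.

\emph{Spares.} Put $\sigma=0$ for a chain, and $\sigma=4k+\tau-11\geq1$ for a hub with $k$ keys of which $\tau$ are tight. We keep at least $3\sigma+2$ spares in each piece. Initially this takes $O(|S|)$ spares, so the kernel has size $O(|S|)$. A loose key can become tight only when its own hub is split at it by rule 5. So it suffices to check that rule. We claim that its two new pieces satisfy $\sigma_1+\sigma_2\le\sigma-1$.
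\begin{itemize}
\item If both are chains, then $\sigma_1+\sigma_2=0$.
\item If both are hubs, then $k_1+k_2\le k+2$ and $\tau_1+\tau_2\le\tau+2$, so $\sigma_1+\sigma_2\le4k+\tau-12$.
\item If only $e_2$ is a hub and $c$ was already a key, then $k_2=k-1$ and $\tau_2\le\tau+1$.
\item If only $e_2$ is a hub and $c$ is a new key, then $c$ is loose. The other key of $e_1$ was tight, because rule 4 did not apply. So $k_2=k$ and $\tau_2=\tau-1$.
\end{itemize}
This proves the claim. Hence $1+(3\sigma_1+2)+(3\sigma_2+2)\le3\sigma+2$, and there are enough spares for $c$ and both pieces. The piece on the smaller side of the split in $F$ takes exactly its quota, and the other keeps the rest.

\emph{Time.} Apart from pruning, an update takes constant time plus time proportional to its smaller side. Scanning that side yields its gates, its value of $\sigma$, and thus one side of the kernel split. Observation~\ref{obs:half} bounds the total.
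\end{proof}

\section{Nearest cutvertex in constant time}\label{sec:near}

It remains to answer $\nxt$ in a block forest, and to stack the levels.

\subsection{Navigating a forest under splits}

\begin{lemma}\label{lem:nav}
Let $F$ be a forest of size $N$ undergoing updates. With $O(N\log N)$ total time for initialization and updates, we can find in worst-case constant time the first hyperedge and the second vertex on the path between two distinct connected vertices.
\end{lemma}
\begin{proof}
We ignore deletions, since a deleted edge is never split and is on no path that we are asked about. Root each tree at a dummy vertex attached by an edge. Let $\tp(e)$ be the parent vertex of a hyperedge $e$, and let $\up(v)$ be the parent hyperedge of a vertex $v$.

\emph{Groups.} We partition the hyperedges into \emph{groups}, the members of a group $Z$ having a common top, $\tp(Z)$. Initially all groups are singletons. When $e$ is split at $\tp(e)$, both parts stay in its group. When $e$ is split elsewhere, the part containing $\tp(e)$ stays, and the other part starts a new group.

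Let $T$ be the rooted forest whose inner nodes are the groups and whose leaves are the vertices other than the dummies. The parent in $T$ of a vertex $v$ is the group of $\up(v)$. The parent of a group $Z$ is the parent of $\tp(Z)$, if there is one. We store $T$ implicitly: each group lists its hyperedges, and each vertex lists the groups of which it is the top.

The leaves below $Z$ in $T$ are the vertices below the hyperedges of $Z$ in $F$. Let $s(Z)$ be their number. It is strictly smaller for a group than for its parent, since $\tp(Z)$ is below the parent but not below $Z$. A split either leaves $T$ unchanged, or gives one group a new child group that adopts some of its children. Therefore \emph{$s(Z)$ never changes once $Z$ exists}. We store the number of vertices below each vertex and hyperedge of $F$. A split changes these numbers only for $c$, $e_1$ and $e_2$, and a sum over the smaller side gives the new values, including $s$ of the new group.

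\emph{Queries.} Let $\child(Z,v)$ be the child of $Z$ on the way down to the leaf $v$, or $\nil$ if $v$ is not below $Z$. For a leaf put $\tp(v)=v$. To find the path from $u$ to $v$, let $e=\up(u)$, let $Z$ be its group, and let $C=\child(Z,v)$.
\begin{itemize}
\item If $C=\nil$ or $\up(\tp(C))\neq e$, then $v$ is not below $e$, and the path begins $u,e,\tp(e)$.
\item Otherwise, if $\tp(C)\neq u$, the path begins $u,e,\tp(C)$.
\item Otherwise $C$ is a group with top $u$, and the path begins $u,\up(y),y$ for $y=\tp(\child(C,v))$.
\end{itemize}

\emph{Towers.} The \emph{rank} of a group $Z$ is $\lfloor\log s(Z)\rfloor$. A group has at most one child of its own rank. So the groups of each rank form vertical paths in $T$, which we call \emph{towers} and store as lists. Each leaf has a table giving, for each $j$, the tower of rank $j$ above it if there is one, and a bit mask of the filled entries.

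To compute $\child(Z,v)$, let $j$ be the rank of $Z$. Let $C$ be the highest group of rank less than $j$ above $v$, or $C=v$ if there is none. The highest bit below $j$ in the mask of $v$ identifies the tower headed by $C$, and a lookup table of size $O(N)$ finds that bit. The parent $Z'$ of $C$ is the lowest group of rank at least $j$ above $v$. So $v$ is below $Z$ exactly when $Z'$ is in the tower of $Z$ and $s(Z')\le s(Z)$. In that case the answer is $C$ if $Z'=Z$, and otherwise the next group below $Z$ in its tower.

Finally, consider a new group $Z$ of rank $j$. If its parent has rank $j$, insert $Z$ into the parent's tower directly below the parent; no table changes. Otherwise $Z$ heads a tower, namely that of its child of rank $j$ if it has one, or else a new one. We enter this tower in the tables of all leaves below the other children of $Z$. As every group has a leaf child, the traversal takes time proportional to the number of these leaves. Their entries for rank $j$ were empty, so \emph{each table entry is written at most once}. The initial groups are inserted bottom-up in the same way. With Observation~\ref{obs:half}, the total time is $O(N\log N)$.
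\end{proof}

\subsection{Stacking the levels}

The \emph{local structure} of a region $H_i$ runs Lemma~\ref{lem:blocks} and feeds the resulting updates of $F_i$ to Lemmas~\ref{lem:kernel} and~\ref{lem:nav}. If Lemma~\ref{lem:blocks} outputs the deletion of an edge outside the core, we do not pass it on, and regard the edge as still present. By (a) in the proof of Lemma~\ref{lem:query}, this edge is lone in $H$ from then on, so keeping it changes no answer for a pair that is really connected.

For a region of size $N$, the local structure takes $O(N\,t(2N)\log N)$ total time. It provides everything that Lemma~\ref{lem:query} asks for, and its queries do not write to memory.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first support $\nxt_G$ on connected pairs. We may assume that $n$ is large and that no region has isolated vertices. Let $G_1$ be the patchwork of $G$ with respect to $\mathcal R$. For each $A\in\mathcal A$, the kernels of the regions inside $A$ form a region $A_1$ of $G_1$. Its terminals are the at most $s_1$ vertices that $A$ shares with other regions of $\mathcal A$. Let $G_2$ be the patchwork of $G_1$ with respect to these regions.

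A deletion in $G$ causes updates to $G_1$, which cause updates to $G_2$. By two applications of Lemma~\ref{lem:query}, a query in $G$ takes constant time plus at most one query in $G_2$. We bound the time spent on each level.

\emph{Top.} The hypergraph $G_2$ has size $N=O(ns_1/r_1)=O(n/(t(n)\log n))$, so $2N\le n$. Lemmas~\ref{lem:blocks} and~\ref{lem:nav} maintain it in $O(N\,t(n)\log n)=O(n)$ total time, with constant-time queries.

\emph{Middle.} Each $A_1$ has size $N=O(r_1s_2/r_2)=O(r_1/(t(r_1)\log r_1))$, so $2N\le r_1$. Its local structure takes $O(r_1)$ total time. There are $O(n/r_1)$ such regions, for a total of $O(n)$.

\emph{Bottom.} With brute force in place of the fully dynamic subroutine, the local structure of a region of $\mathcal R$ is determined by its \emph{history}: a labelled graph on at most $r_2$ vertices, its terminals, and the sequence of deletions so far. There are $2^{O(r_2^2\log r_2)}=n^{o(1)}$ histories. For each we precompute the memory contents of the local structure and, for every remaining edge, the next history and the kernel updates caused by deleting that edge. This takes $n^{o(1)}$ time.

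A region now holds only a pointer to its history, and arrays that translate its local names to objects of $G$ and $G_1$. The initial history is looked up from the adjacency matrix and the terminal set, which fit in a word, so all regions are set up in $O(m+n)$ time. A deletion takes constant time plus the length of the updates it passes on, and the middle level has paid for those.

To test connectivity, run a second copy on the graph $G+x$, where a new vertex $x$ is adjacent to all others. Put each edge $xv$ into a region of $\mathcal R$ containing $v$, and into the region of $\mathcal A$ containing that one. Every region gains at most one vertex and one terminal, so the bounds above still hold. The graph $G+x$ stays connected, and $u$ and $v$ are disconnected in $G$ exactly when $\nxt_{G+x}(u,v)=x$. If they are connected, $\nxt_G(u,v)$ answers both queries of the theorem. The total time is $O(m+n)$, which is $O(m)$ since $n\le2m$.
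\end{proof}

\section{Conclusion and implications}

We have proved Theorem~\ref{thm:main} by passing one kind of update sequence from hypergraphs to block forests to kernels. The structure also answers connectivity queries. It is deterministic whenever the fully dynamic subroutine is, and it asks that subroutine only yes/no questions.

\paragraph{Implications for minor-free graphs.} Holm and Rotenberg~\cite{HR} compute suitable pairs in linear time for graphs excluding a fixed minor, and they reduce $2$-edge connectivity to biconnectivity. Neither step depends on how Theorem~\ref{thm:main} is proved, so both can be combined with the structure given here. We have not tried to simplify them.

\begin{thebibliography}{99}

\bibitem{AKLPRT}
A.~Aamand, A.~Karczmarz, J.~{\L}\k{a}cki, N.~Parotsidis, P.~M.~R. Rasmussen, and M.~Thorup.
Optimal decremental connectivity in non-sparse graphs.
In \emph{Proc. ICALP}, 2023. arXiv:2111.09376.

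\bibitem{AHU}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{CH}
R.~Cole and R.~Hariharan.
Dynamic LCA queries on trees.
\emph{SIAM J. Comput.}, 34(4):894--923, 2005.

\bibitem{ES}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
\emph{J. ACM}, 28(1):1--4, 1981.

\bibitem{Fred}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM J. Comput.}, 16(6):1004--1022, 1987.

\bibitem{Gabow}
H.~N. Gabow.
A data structure for nearest common ancestors with linking.
arXiv:1611.07055, 2016. Preliminary version in \emph{Proc. SODA}, 1990.

\bibitem{GIS}
Z.~Galil, G.~F. Italiano, and N.~Sarnak.
Fully dynamic planarity testing with applications.
\emph{J. ACM}, 46(1):28--91, 1999.

\bibitem{HKRS}
M.~R. Henzinger, P.~Klein, S.~Rao, and S.~Subramanian.
Faster shortest-path algorithms for planar graphs.
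\emph{J. Comput. Syst. Sci.}, 55(1):3--23, 1997.

\bibitem{HLT}
J.~Holm, K.~de Lichtenberg, and M.~Thorup.
Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity.
\emph{J. ACM}, 48(4):723--760, 2001.

\bibitem{HNRS}
J.~Holm, W.~Nadara, E.~Rotenberg, and M.~Soko{\l}owski.
Fully dynamic biconnectivity in $\tilde O(\log^2 n)$ time.
arXiv:2503.21733, 2025.

\bibitem{HR}
J.~Holm and E.~Rotenberg.
Good $r$-divisions imply optimal amortized decremental biconnectivity.
In \emph{Proc. STACS}, LIPIcs 187, pages 42:1--42:18, 2021. Full version: arXiv:1808.02568.

\bibitem{LS}
J.~{\L}\k{a}cki and P.~Sankowski.
Optimal decremental connectivity in planar graphs.
In \emph{Proc. STACS}, pages 608--621, 2015. arXiv:1409.7240.

\bibitem{PD}
M.~P\u{a}tra\c{s}cu and E.~D. Demaine.
Logarithmic lower bounds in the cell-probe model.
\emph{SIAM J. Comput.}, 35(4):932--963, 2006.

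\bibitem{Tarjan}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.}, 1(2):146--160, 1972.

\end{thebibliography}

\end{document}
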